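# Monomial canonical ideals of arbitrary toric face rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ichim and Römer characterized the Cohen–Macaulay toric face rings $K[\Sigma]$ of fans whose canonical module embeds into the ring as a $\mathbb Z^d$-graded module. We solve this problem for every toric face ring. The ring need not be Cohen–Macaulay, equidimensional, seminormal or graded, and the isomorphism need not be homogeneous. We decide when the canonical module is isomorphic to a monomial ideal, and we list all such ideals. For rings of fans satisfying $(S_2)$, we also solve the embedding problem for every coarsening of the $\mathbb Z^d$-grading.

## 1. Introduction

Let $K$ be a field. Let $\Sigma$ be a finite conical complex of dimension $n\ge1$, that is, a collection of pointed polyhedral cones, closed under taking faces and glued linearly so that any two meet in a common face. A *monoidal complex* $\mathcal M$ assigns to each $C\in\Sigma$ an affine monoid $M_C$ generating $C$, with $M_C\cap D=M_D$ for every face $D$ of $C$.

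The *toric face ring* $R=K[\mathcal M]$ has basis $x^a$, $a\in|\mathcal M|=\bigcup M_C$. The product $x^ax^b$ is $x^{a+b}$ if $a,b$ lie in a common cone, and $0$ otherwise [BKR, OY]. If $\Sigma$ is a fan in $\mathbb R^d$ and all $M_C\subseteq\mathbb Z^d$, we call $R$ *embedded*. It is then $\mathbb Z^d$-graded, and its graded ideals are its monomial ideals. Stanley's ring $K[\Sigma]$ is the case $M_C=C\cap\mathbb Z^d$.

The canonical module is $\omega_R=\operatorname{Ext}_P^{N-n}(R,\omega_P)$, where $P$ is a polynomial ring in $N$ variables mapping onto $R$. A *monomial canonical ideal* is a monomial ideal, possibly $R$ itself, isomorphic to $\omega_R$ as an ungraded module.

### 1.1. Previous results

The main theorem of Ichim and Römer [IR2, Theorem 3.1] assumes that $K[\Sigma]$ is Cohen–Macaulay. It states that the following are equivalent.

1. $\Sigma$ is not an Euler fan, and there is a degree-preserving embedding $\omega_{K[\Sigma]}\to K[\Sigma]$.
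2. There is an $(n-1)$-dimensional Cohen–Macaulay Euler subfan $\Sigma'$ such that the top cohomology of the star of $C$ is $0$ for $C\in\Sigma'$ and $K$ for $C\notin\Sigma'$.

This extends results of Hochster and Stanley on Stanley–Reisner rings; see [BH, §5.7]. The other closest results known to me are these.

- **Stanley–Reisner rings.** Gräbe [G1, G2] described $\omega_R$ without the Cohen–Macaulay hypothesis, embedded it as a $\mathbb Z$-graded ideal, and treated orientable quasi-manifolds. Building on [MV], Miyashita [M] recently showed that $\operatorname{Hom}(\omega_R,R)\cong\omega_R$ for normal pseudomanifolds without boundary.
- **Normal monoids.** Okazaki and Yanagawa [OY] allow non-embedded complexes. For manifolds with boundary, they relate $\omega_R$ to the orientation sheaf and to monomial ideals.
- **Non-normal monoids.** Dualizing complexes are described in [IR1, Y1, Y2]. Ambro [A] studies $(S_2)$ and semi-log canonical singularities.
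- **A single cone.** Here the canonical module is classical [GW]. For numerical semigroups, the condition "not a sum of two gaps", which we generalize below, appears in [BLV].

To my knowledge, no criterion for general toric face rings was known, even for embedded Cohen–Macaulay ones.

### 1.2. Terminology

Write $\Lambda_C$ for the group generated by $M_C$.

A *facet* is a cone of dimension $n$. Other maximal cones are called *small*. A *ridge* is an $(n-1)$-dimensional face of a facet. It is a *boundary* ridge if it lies in exactly one facet, and *interior* otherwise. Let $\partial\Sigma$ be the union of the boundary ridges and the small maximal cones, and put
$$I_\partial=(x^b:\ b\in|\mathcal M|\setminus\partial\Sigma).$$

A *flag* $(F,G)$ consists of a facet $F$ and a ridge $G\subset F$. It is called boundary or interior according to $G$. Its *height* $h_{F,G}:\Lambda_F\to\mathbb Z$ is the surjective linear form that vanishes on $G$ and is nonnegative on $F$. Put
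$$S_{F,G}=M_F+\Lambda_G,\qquad H_{F,G}=\Lambda_F\setminus S_{F,G}.$$
We call the elements of $H_{F,G}$ *holes*. They include all points of negative height. The flag is *regular* if there are no other holes.

Let $\operatorname{Max}(C)$ be the set of maximal cones containing $C$. Join two facets containing $C$ if they share a ridge. The connected components of this graph are the *$C$-components*. A $C$-component is *closed* if none of its facets has a boundary ridge containing $C$. For $b\in\operatorname{relint}C$ we also write $\operatorname{Max}(b)$ and speak of $b$-components.

Fix an incidence function $\varepsilon$ on $\Sigma$. We use three conditions.

- **(O)** Every ridge lies in at most two facets, and there are $c_F\in K^\times$ such that $\varepsilon(F,G)c_F+\varepsilon(F',G)c_{F'}=0$ whenever distinct facets $F,F'$ share a ridge $G$.
- **(N)** Every interior flag is regular.
- **(P)** For every cone $C$, every closed $C$-component equals $\operatorname{Max}(C)$.

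Condition (O) is orientability over $K$.

A *shift* is a family $\sigma=(\sigma_F)\in\prod_F\Lambda_F$, indexed by the facets, such that for each interior ridge $G$ all $\sigma_F$ with $F\supset G$ are one and the same element of $\Lambda_G$.

A *$\sigma$-pair* $(b,X)$ consists of a point $b$ and a $b$-component $X$ such that, for every $F\in X$,
$$b\in\Lambda_F\quad\text{and}\quad \sigma_F-b\in H_{F,G}\ \text{ for every boundary ridge }G\subset F.$$
The shift $\sigma$ is *admissible* if:

- **(A1)** $\sigma_F\notin H_{F,G}+H_{F,G}$ for every boundary flag $(F,G)$;
- **(A2)** every $\sigma$-pair $(b,X)$ has $b\in|\mathcal M|$ and $X=\operatorname{Max}(b)$.

### 1.3. New results

**Theorem A.** *Let $R$ be any toric face ring.*

1. *$R$ has a monomial canonical ideal if and only if (O) and (N) hold and an admissible shift exists.*
2. *Under (O) and (N), the map*
$$\sigma\longmapsto I_\sigma=\operatorname{span}_K\{x^b:(b,X)\text{ is a }\sigma\text{-pair}\}$$
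*is a bijection from admissible shifts to monomial canonical ideals.*
3. *Under (O) and (N), if $R$ satisfies $(S_2)$, then (A1) implies (A2).*
4. *If $R$ is embedded, an embedding $\omega_R\to R$ of degree $s\in\mathbb Z^d$ exists if and only if (O) and (N) hold and the constant family $\sigma_F=s$ is an admissible shift.*

So for $(S_2)$ rings, including all Cohen–Macaulay ones, the criterion involves only facets and ridges. In several important cases the shift can be eliminated.

**Theorem B.**

1. *Conditions (O) and (P) are necessary for a monomial canonical ideal to exist.*
2. *Conditions (O) and (N) hold with the zero shift admissible if and only if (O) and (P) hold, all flags are regular, and $(\Lambda_F\cap F)\setminus\partial\Sigma\subseteq M_F$ for every facet $F$. In that case $I_0=I_\partial$. For embedded $R$, this is the criterion for a degree-preserving embedding $\omega_R\to R$.*
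3. *If all $M_C$ are normal, then $R$ has a monomial canonical ideal if and only if (O) and (P) hold. In that case $\omega_R\cong I_\partial$, preserving degrees if $R$ is embedded.*
4. *Suppose that $R$ satisfies $(S_2)$ and some facet has no boundary ridge. Then $R$ has a monomial canonical ideal if and only if (O) holds and all $M_C$ are normal. The ideal is unique.*

Part 3 settles the question of [IR2] for every fan. If $K[\Sigma]$ is Cohen–Macaulay, then (P) is automatic by Lemma 2 below, and $\Sigma$ is Euler exactly when $\omega_R\cong R$ preserving degrees [IR2, Proposition 2.6]. The homological conditions of Ichim and Römer therefore reduce to "(O) holds and there is a boundary ridge". For Stanley–Reisner rings satisfying $(S_2)$, the orientability criterion is essentially Gräbe's.

Shifts cannot be eliminated in general. Example 1 gives Cohen–Macaulay rings whose only graded canonical embeddings have a degree lying outside the fan.

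Our last theorem treats coarser gradings. Let $R$ be embedded and $s\in\mathbb Z^d$. Among the facets $F$ with $s\in\Lambda_F$, join two if they share a ridge $G$ with $s\in\Lambda_G$. Call the connected components *$s$-blocks*. An $s$-block $Y$ is *good* if there are scalars $c_F\in K^\times$, $F\in Y$, such that every flag $(F,G)$ with $F\in Y$ satisfies:

- $s\notin H_{F,G}+H_{F,G}$;
- if $G$ is interior, then $s\in S_{F,G}$;
- if $G$ is interior and $s\in\Lambda_G$, then $G$ lies in exactly one other facet $F'$, and $\varepsilon(F,G)c_F+\varepsilon(F',G)c_{F'}=0$.

**Theorem C.** *Let $R$ be embedded and satisfy $(S_2)$. Then $\operatorname{Hom}_R(\omega_R,R)_s$ has a basis indexed by the good $s$-blocks. Let $\pi:\mathbb Z^d\to\Gamma$ be a homomorphism of abelian groups and let $\gamma\in\Gamma$. A $\Gamma$-homogeneous embedding $\omega_R\to R$ of degree $\gamma$ exists if and only if every facet lies in a good $s$-block for some $s\in\pi^{-1}(\gamma)$.*

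Section 5 also gives a Gorenstein criterion for arbitrary monoids and a finiteness statement.

## 2. The canonical module

For $C\in\Sigma$, let $\mathfrak p_C=(x^a:a\notin C)$, so that $R/\mathfrak p_C=K[M_C]$. Put $\mathfrak m=\mathfrak p_0$. The ring $R$ is reduced, and its minimal primes correspond to the maximal cones. For an $R$-module $E$, write $E_C$ for its localization at the monomials of $M_C$.

Choose $z_F\in M_F\cap\operatorname{relint}F$ for each facet $F$, and put $t=\sum_Fx^{z_F}$. Then
$$Q:=R[t^{-1}]=\prod_FK[\Lambda_F].$$
Let $e_F$ be the idempotents of this product and $\rho:R\to Q$ the natural map. For $f=(f_F)\in Q$ and a ridge $G\subset F$, let $f_F|_G\in K[\Lambda_G]$ be the sum of the terms of $f_F$ with exponent in $\Lambda_G$.

The sets $S_{F,G}$ and $H_{F,G}$ are invariant under translation by $\Lambda_G$. The elements of height zero in $S_{F,G}$ are exactly those of $\Lambda_G$.

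For a ridge $G$, the ring $R_G$ embeds in $Q_G=\prod_{F\supset G}K[\Lambda_F]$. It has the basis
$$x^a\sum_{F\supset G}e_F\quad(a\in\Lambda_G),\qquad\qquad x^ae_F\quad(F\supset G,\ a\in S_{F,G}\setminus\Lambda_G).\tag{1}$$
These are the nonzero fractions of monomials. Hence the localization of a monomial ideal is spanned by a subset of (1). Also,
$$R_G=\{g\in Q_G:\ \operatorname{supp}g_F\subseteq S_{F,G}\text{ for all }F\supset G,\text{ and all }g_F|_G\text{ are equal}\}.\tag{2}$$

Let $\Omega$ be the set of $f\in Q$ that satisfy, for every ridge $G$,
$$-\operatorname{supp}f_F\subseteq H_{F,G}\cup\Lambda_G\quad(F\supset G),\qquad\sum_{F\supset G}\varepsilon(F,G)\,f_F|_G=0.\tag{3}$$
At a boundary ridge, (3) says that $-\operatorname{supp}f_F\subseteq H_{F,G}$.

The next proposition is a concrete form of the descriptions in [IR1, Y1]. We include a proof that needs no grading on $R$.

**Proposition 1.** *$\omega_R\cong\Omega$. If $R$ is embedded, the isomorphism preserves degrees.*

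*Proof.* Let $P=K[X_1,\dots,X_N]\to R$ send the variables to nonconstant monomial generators $x^{a_j}$. Take $\omega_P=X_1\cdots X_NP$. For a finite $R$-module $E$, put $\omega(E)=\operatorname{Ext}^{N-n}_P(E,\omega_P)$. Local duality gives a natural map
$$\theta_E:\omega(E)\longrightarrow\operatorname{Hom}_K(H^n_{\mathfrak m}(E),K)$$
that identifies the target with the $\mathfrak m$-adic completion of $\omega(E)$. It respects every grading of $P$ and $E$ in which the variables are homogeneous. For a positive grading, its image is the graded dual [BH, §§3.5–3.6; GW].

Let $L$ be the complex with $L^i=\bigoplus_{\dim C=i}R_C$ and differential given by $\varepsilon$. By [OY, Proposition 3.2], $H^i(L\otimes E)\cong H^i_{\mathfrak m}(E)$ for every $E$. If $\check C$ is the Čech complex on the variables, this isomorphism can be realized by the projections
$$L\otimes E\longleftarrow\check C\otimes L\otimes E\longrightarrow\check C\otimes E.$$
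The first is a quasi-isomorphism because $L\otimes E$ has $\mathfrak m$-torsion cohomology. The second is one because $\check C\otimes E_C$ is exact for $C\neq0$. So the isomorphism is natural and respects gradings.

Thus $H^n_{\mathfrak m}(R)$ is the quotient of $Q$ by the images of the maps $R_G\to Q$, $g\mapsto(\varepsilon(F,G)g_F)_F$. Identify $\operatorname{Hom}_K(Q,K)$ with tuples of formal sums having arbitrary support in the $\Lambda_F$, using the pairing
$$\langle f,g\rangle=\sum_F(\text{constant term of }f_Fg_F).$$
Testing against the basis (1) shows that $\widehat{\omega_R}$ consists of the formal tuples satisfying (3). Its finitely supported elements form the submodule $\Omega$. We must show that $\theta=\theta_R$ is injective with image $\Omega$.

The module $K[M_F]$ is graded for the positive $(\Lambda_F\oplus\mathbb Z)$-grading of $P$ in which $\deg X_j=(a_j,0)$ if $a_j\in F$, and $\deg X_j=(0,1)$ otherwise. Moreover,
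$$H^n_{\mathfrak m}(K[M_F])=K[\Lambda_F]\Big/\sum_{G\subset F}K[S_{F,G}].$$
By naturality, the image of $\omega(K[M_F])\to\omega_R\to\widehat{\omega_R}$ is therefore $\Omega\cap Qe_F$.

Multiplication by $x^{z_F}$ on $R$ factors through $K[M_F]$. So $x^{z_F}\theta(w)$ has finite support for all $w\in\omega_R$ and all $F$. This gives $\theta(\omega_R)\subseteq\Omega$. Since $x^{z_F}\Omega\subseteq\Omega\cap Qe_F$, we also have $t\Omega\subseteq\theta(\omega_R)$.

Choose an $n$-dimensional complete intersection quotient $P'$ of $P$ mapping onto $R$. Then $\omega_R\cong\operatorname{Hom}_{P'}(R,P')$. Hence $\omega_R$ satisfies $(S_2)$, and its associated primes are the $\mathfrak p_F$ for facets $F$. It follows that $t$ is regular on $\omega_R$, and that the associated primes of $\omega_R/t\omega_R$ are of the form $\mathfrak p_G$ for ridges $G$. All these primes lie in $\mathfrak m$. So both $\omega_R$ and $\omega_R/t\omega_R$ inject into their completions.

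For $f\in\Omega$, write $tf=\theta(w)$. The second injection gives $w=tw'$ with $w'\in\omega_R$. Since $t$ is regular on the completion, $f=\theta(w')$. ∎

We identify $\omega_R$ with $\Omega$. Its localizations are
$$\Omega[t^{-1}]=Q,\qquad\Omega_G=\{f\in Q_G:\ (3)\text{ holds at }G\}.\tag{4}$$
Indeed, multiplying by a high power of $t$ makes all heights positive, and then (3) holds everywhere. Multiplying an element of $Q_G$ by a high power of $x^z$, with $z\in M_G\cap\operatorname{relint}G$, achieves this at every ridge other than $G$. It does not affect whether (3) holds at $G$.

By (4), every $R$-linear map $\Omega\to Q$ is multiplication by a unique $u\in Q$. It is injective exactly when all $u_F\ne0$.

Put
$$\widetilde R=\{g\in Q:\text{ the image of }g\text{ in }Q_G\text{ lies in }R_G\text{ for every ridge }G\}.$$

**Lemma 2.** *Suppose that $R$ satisfies $(S_2)$. Then there are no small maximal cones, each $\operatorname{Max}(C)$ is a single $C$-component, and $\rho$ is an isomorphism $R\to\widetilde R$.*

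*Proof.* By Hartshorne's theorem [H], the spectrum of the $(S_2)$ local ring $R_{\mathfrak p_C}$ is connected in codimension one. We have $\mathfrak p_D+\mathfrak p_{D'}=\mathfrak p_{D\cap D'}$. So any two cones in $\operatorname{Max}(C)$ are joined by a chain in $\operatorname{Max}(C)$ whose consecutive members meet in a face of codimension one in both. Taking $C=0$ proves the first assertion, and the second follows.

Now $t$ is regular on $R$. The associated primes of $Q/R$ are those of $R/tR$, which by $(S_2)$ are the $\mathfrak p_G$ for ridges $G$. The submodule $\widetilde R/R$ vanishes at each of them, so it is zero. ∎

## 3. Analysis at one ridge

Fix a ridge $G$, contained in the facets $F_1,\dots,F_r$. Abbreviate the associated data to $S_i,H_i,\varepsilon_i,e_i$.

**Lemma 3.** *The flag $(F_i,G)$ is regular if and only if $0\notin H_i+H_i$.*

*Proof.* If the flag is regular, a sum of two holes has height at most $-2$. Conversely, suppose that $0\notin H_i+H_i$. Then $\Lambda_{F_i}=S_i\cup(-S_i)$. A point of positive height is not in $-S_i$, so it is in $S_i$. A point of height zero lies in $\pm\Lambda_G\subseteq S_i$. ∎

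**Lemma 4.** *Let $u\in Q_G$. Then $u\Omega_G\subseteq R_G$ if and only if the following hold.*

- (a) *$\operatorname{supp}u_i$ is disjoint from $H_i+H_i$ for all $i$.*
- (b) *If $r\ge2$, then $\operatorname{supp}u_i\subseteq S_i$ for all $i$.*
- (c) *If $r=2$, then $\varepsilon_1u_1|_G+\varepsilon_2u_2|_G=0$. If $r\geq3$, then $u_i|_G=0$ for all $i$.*

*Proof.* The $i$-th projection of $\Omega_G$ is spanned by the monomials $x^{-a}$, where $a\in H_i$ if $r=1$, and $a\in H_i\cup\Lambda_G$ if $r\ge2$. The support condition in (2) therefore requires $s-a\in S_i$ for all such $a$ and all $s\in\operatorname{supp}u_i$. This is (a) together with (b). For $r=1$ there is nothing more to check.

Let $r\ge2$ and assume (a) and (b). For $f\in\Omega_G$ we have
$$(u_if_i)|_G=(u_i|_G)(f_i|_G).$$
Indeed, suppose that $s\in S_i$, $a\in H_i\cup\Lambda_G$ and $s-a\in\Lambda_G$. Then $a\in S_i$, so $a\in\Lambda_G$, and hence $s\in\Lambda_G$.

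The tuples $(f_i|_G)_i$ form the $K[\Lambda_G]$-module generated by the $\varepsilon_ie_i-\varepsilon_je_j$. So the remaining condition in (2) is that, for $i\neq j$, all $r$ entries of
$$\varepsilon_i(u_i|_G)e_i-\varepsilon_j(u_j|_G)e_j$$
are equal. This is (c). ∎

**Lemma 5.** *Let $r\ge2$ and $u_i=c_ix^{\sigma_i}$ with $c_i\in K^\times$. Suppose that $u\Omega_G=I_G$ for a monomial ideal $I$. Then $r=2$, both flags are regular, $\sigma_1=\sigma_2\in\Lambda_G$, and $\varepsilon_1c_1+\varepsilon_2c_2=0$.*

*Proof.* Lemma 4 applies, so $\sigma_i\in S_i$. The ideal $I_G$ contains
$$u(\varepsilon_1e_1-\varepsilon_2e_2)=\varepsilon_1c_1x^{\sigma_1}e_1-\varepsilon_2c_2x^{\sigma_2}e_2.$$
Suppose that $\sigma_1\notin\Lambda_G$. Then $x^{\sigma_1}e_1$ is a member of the basis (1) occurring in this element, so it lies in $I_G$. Dividing by $u$ gives $e_1\in\Omega_G$, contradicting (3).

Hence $\sigma_1\in\Lambda_G$ and $u_1|_G\ne0$. Lemma 4(c) gives $r=2$, $\sigma_1=\sigma_2$, and the relation between $c_1$ and $c_2$. Lemma 4(a) and invariance under $\Lambda_G$ give $0\notin H_i+H_i$. Now apply Lemma 3. ∎

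## 4. Proof of Theorem A

If $X$ is a $b$-component and $b\in\Lambda_F$ for all $F\in X$, put
$$x^{b,X}=\sum_{F\in X}x^be_F\in Q.$$
Distinct elements of this form have no term $x^be_F$ in common.

**Lemma 6.** *Assume (N).*

1. *Let $b\in\Lambda_F\cap F$, and let $X$ be the $b$-component of $F$. Then $x^{b,X}$ is defined, and its image lies in $R_G$ for every interior ridge $G$.*
2. *Every element of $\widetilde R$ is a linear combination of such elements.*

*Proof.* (1) Suppose that $F'\in X$ shares a ridge $G$ with $F$. Then $b\in F\cap F'=G$, and regularity gives $b\in\Lambda_G\subseteq\Lambda_{F'}$. By connectedness, $b$ lies in the lattice of every facet of $X$.

Now let $G$ be any interior ridge. The support condition in (2) holds by regularity. If $b\in G$ and some facet of $X$ contains $G$, then all facets containing $G$ belong to $X$, and all restrictions to $G$ equal $x^b$. Otherwise all restrictions are zero.

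(2) Let $g\in\widetilde R$ and $b\in\operatorname{supp}g_F$. All heights of $b$ in $F$ are nonnegative, so $b\in F$. If $b$ lies in a ridge $G$ shared by $F$ and $F'$, then $b\in\Lambda_G$. By (2), $x^b$ has the same coefficient in $g_F$ and $g_{F'}$. So this coefficient is constant on the $b$-component of $F$. ∎

**Lemma 7.** *Assume (O), with scalars $c_F$, and assume (N). Let $\sigma$ be a shift satisfying (A1), and put $u=(c_Fx^{\sigma_F})_F$. Then $u\Omega\subseteq\widetilde R$, and the elements $x^{b,X}$ for the $\sigma$-pairs $(b,X)$ form a basis of $u\Omega$.*

*Proof.* At an interior ridge $G$, regularity turns (3) into two requirements: all exponents have nonnegative height, and $\varepsilon_1f_1|_G+\varepsilon_2f_2|_G=0$. Multiplication by $u$ transforms these into (2), because $\sigma_1=\sigma_2\in\Lambda_G$ and $\varepsilon_1c_1+\varepsilon_2c_2=0$. So $g\in Q$ lies in $u\Omega$ exactly when:

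- (α) its image lies in $R_G$ for every interior ridge $G$;
- (β) $\operatorname{supp}g_F\subseteq\sigma_F-H_{F,G}$ for every boundary flag $(F,G)$.

Condition (A1) says that $\sigma_F-H_{F,G}\subseteq S_{F,G}$. Hence $u\Omega\subseteq\widetilde R$.

By Lemma 6, every element of $u\Omega$ is a combination of elements $x^{b,X}$, and each of these satisfies (α). They have no terms in common. So a combination satisfies (β) exactly when every $(b,X)$ occurring in it is a $\sigma$-pair. ∎

**Sufficiency.** Assume (O) and (N), and let $\sigma$ be admissible. Let $R^\circ$ be spanned by the monomials whose exponents lie in no small maximal cone. It is an ideal on which $\rho$ is injective.

By (A2), every $\sigma$-pair has $x^b\in R^\circ$ and $\rho(x^b)=x^{b,X}$. Lemma 7 gives $\rho(I_\sigma)=u\Omega$. Thus $I_\sigma=R^\circ\cap\rho^{-1}(u\Omega)$ is an ideal, and $I_\sigma\cong u\Omega\cong\omega_R$.

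**Necessity.** Let $\varphi:\Omega\to I$ be any isomorphism onto a monomial ideal. The ideal $\ker\rho$ annihilates $\Omega$, and hence annihilates $I$. Since $R$ is reduced, $I\cap\ker\rho=0$. So $\rho\varphi$ is multiplication by some $u\in Q$ with all $u_F\ne0$.

Inverting $t$ gives $uQ=IQ$. Each component of $IQ$ is a nonzero ideal of $K[\Lambda_F]$ generated by Laurent monomials, so it is the unit ideal. Therefore $u_F$ is a unit of a Laurent polynomial ring:
$$u_F=c_Fx^{\sigma_F},\qquad c_F\in K^\times,\quad\sigma_F\in\Lambda_F.$$
Lemma 5 shows that (O) and (N) hold and that $\sigma$ is a shift. Lemma 4(a) gives (A1).

By Lemma 7, the elements $x^{b,X}$ for the $\sigma$-pairs form a basis of $\rho(I)$. Write such an element as $\rho(g)$ with $g\in I$. Each monomial of $g$ lies in $I$, and so has nonzero image under $\rho$. Comparing terms shows that $g=x^b$ and that $X$ consists of all facets containing $b$. In particular $b\in|\mathcal M|$.

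Suppose that $b$ lies in a small maximal cone $C$, and take $z\in M_C\cap\operatorname{relint}C$. Then $x^z\in\ker\rho$ but $x^zx^b\ne0$, a contradiction. So $X=\operatorname{Max}(b)$. This proves (A2), and $I=I_\sigma$.

**Uniqueness.** Suppose that $I_\sigma=I_\tau$. The projection $W$ of $\Omega$ to $K[\Lambda_F]$ is a nonzero finite torsion-free $K[M_F]$-module, and $x^{\sigma_F}W=x^{\tau_F}W$. So both $x^{\pm(\sigma_F-\tau_F)}$ are integral over $K[M_F]$. Hence $\pm(\sigma_F-\tau_F)\in F$. Since $F$ is pointed, $\sigma_F=\tau_F$. This proves parts 1 and 2.

**Part 3.** By Lemmas 2 and 7, each $\sigma$-pair has $x^{b,X}\in\rho(R)$, the map $\rho$ is injective, and all maximal cones are facets. Comparing terms gives (A2).

**Part 4.** A homogeneous embedding has monomial image. The embedding given by $u=(c_Fx^{\sigma_F})_F$ has degree $s$ exactly when all $\sigma_F=s$. ∎

## 5. Theorem B and further consequences

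*Proof of Theorem B.* (1) Theorem A gives (O) and an admissible shift $\sigma$. Let $X$ be a closed $C$-component, and take $z\in M_C\cap\operatorname{relint}C$. Then $h_{F,G}(z)>0$ for every boundary flag with $F\in X$. For large $m$, the point $\sigma_F-mz$ has negative height at all these flags. So $(mz,X)$ is a $\sigma$-pair, and (A2) gives $X=\operatorname{Max}(C)$.

(2) By Lemma 3, condition (N) together with (A1) for $\sigma=0$ says that all flags are regular. In view of part 1, both sides of the claimed equivalence imply (O), (P) and regularity of all flags. So assume these.

By Lemma 6(1), the $0$-pairs are the pairs $(b,X)$ such that $X$ is closed and $b\in\Lambda_F$ for some $F\in X$. By (P), a point has a closed component exactly when it lies outside $\partial\Sigma$, and that component is then $\operatorname{Max}(b)$. Thus (A2) says that $(\Lambda_F\cap F)\setminus\partial\Sigma\subseteq M_F$ for all $F$. When it holds, $I_0=I_\partial$. The last assertion is Theorem A(4).

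(3) Normality means that $M_F=\Lambda_F\cap F$. If $a\in\Lambda_F$ has $h_{F,G}(a)\ge0$, then adding a large multiple of a point of $M_G\cap\operatorname{relint}G$ moves $a$ into $F$. So every flag is regular. Apply parts 1 and 2.

(4) Sufficiency follows from part 3 and Lemma 2. For necessity and uniqueness, let $F$ have no boundary ridge. The linear spans of its ridges intersect in $0$, so every shift has $\sigma_F=0$. By Lemma 2, this propagates to all facets. Hence $\sigma=0$, which gives uniqueness.

If a monomial canonical ideal exists, all flags are regular by part 2. Let $F'$ be any facet, let $b\in\Lambda_{F'}\cap F'$, and let $X$ be the $b$-component of $F'$. Lemma 6(1) and regularity of the boundary flags give $x^{b,X}\in\widetilde R=\rho(R)$. So $b\in M_{F'}$. Thus the monoids of all facets, and hence of all cones, are normal. ∎

The next corollary extends the Gorenstein criterion for $K[\Sigma]$ in [IR1, Theorem 6.2] to arbitrary monoids. For a single ray, it is Kunz's symmetry criterion for numerical semigroups.

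**Corollary 8.** *We have $\omega_R\cong R$ if and only if $R$ satisfies $(S_2)$, conditions (O) and (N) hold, and some shift $\sigma$ satisfies*
$$\sigma_F-H_{F,G}=S_{F,G}\quad\text{for every boundary flag }(F,G).$$
*In particular, an embedded Cohen–Macaulay toric face ring is Gorenstein exactly when (O) and (N) hold and such a shift exists.*

*Proof.* If $\omega_R\cong R$, then $R$ satisfies $(S_2)$, and Theorem A gives (O), (N) and $R=I_\sigma$. Localizing $\rho(R)=u\Omega$ at a boundary ridge gives the displayed equality.

Conversely, the equality implies (A1), and it turns (α) and (β) into the definition of $\widetilde R$. So $u\Omega=\widetilde R\cong R$. ∎

**Corollary 9.** *Let $R$ satisfy $(S_2)$, and let $Z$ be the intersection of all facets. There is a finite set of monomial canonical ideals such that every monomial canonical ideal is $x^zI$ with $I$ in this set and $z\in M_Z$. In particular, there are only finitely many if $Z=0$.*

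*Proof.* We may assume (O) and (N). The shifts form a lattice $\mathcal L$, which contains $M_Z$ as constant families. Every point of height at most $-2$ is a sum of two holes. So the admissible shifts lie in the polyhedron
$$\Pi=\{\tau\in\mathcal L\otimes\mathbb R:\ h_{F,G}(\tau_F)\ge-1\text{ for all boundary flags}\}.$$
An element $\tau$ of its recession cone has $\tau_F\in F$ for every $F$. These points agree across interior ridges, so by Lemma 2 they are a single point of $Z$. Thus the recession cone is $Z$, and $\Pi\cap\mathcal L$ is covered by finitely many translates of $M_Z$.

Condition (A1) is preserved by adding $z\in M_Z$, because $H_{F,G}-z\subseteq H_{F,G}$. Since $K[M_Z]$ is Noetherian, the admissible shifts therefore form a finite union of translates of $M_Z$. Finally, $I_{\sigma+z}=x^zI_\sigma$. ∎

## 6. Proof of Theorem C

By Lemma 2 and (4),
$$\operatorname{Hom}_R(\omega_R,R)=\{u\in Q:\ u\Omega_G\subseteq R_G\text{ for every ridge }G\}.$$
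An element of $Q$ of degree $s$ has the form $u=\sum c_Fx^se_F$, summed over the facets with $s\in\Lambda_F$.

By Lemma 4, $u$ is a homomorphism to $R$ exactly when the three conditions defining a good block hold at every flag with $c_F\neq0$. The third condition forces $c_{F'}=\pm c_F$ for adjacent facets of a block. So the facets with $c_F\ne0$ form a union of good blocks, and on each block the coefficients are determined up to a common scalar. Conversely, each good block $Y$ gives a homomorphism
$$u_{s,Y}=\sum_{F\in Y}c_Fx^se_F.$$
These elements form the required basis.

A $\Gamma$-homogeneous map of degree $\gamma$ is a finite linear combination of the $u_{s,Y}$ with $\pi(s)=\gamma$. It is injective exactly when all its components are nonzero. So the covering condition is necessary.

If the covering condition holds, choose finitely many distinct pairs $(s,Y)$ with $\pi(s)=\gamma$ whose blocks are good and cover the facets. The corresponding $u_{s,Y}$ have no terms in common. Their sum is therefore injective, over any field. ∎

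## 7. Examples

**Example 1 (the shift is essential).** Fix $k\ge2$. In $\mathbb R^3$, with coordinates $(\xi,\eta,\zeta)$, let $\Sigma$ be the fan with facets
$$F_i=\{(i-1)\eta\le\xi\le i\eta,\ \ \zeta\le\eta\le k\zeta\},\qquad i=1,2,3.$$
Put $\ell=k\zeta-\eta$ and $M_C=\{a\in C\cap\mathbb Z^3:\ell(a)\ne1\}$. These are affine monoids, with $\Lambda_{F_i}=\mathbb Z^3$. Call the resulting ring $R(k)$.

Every $R(k)$ is Cohen–Macaulay. Indeed, $K[\Sigma]$ is Cohen–Macaulay because the cross-section of $\Sigma$ is a disc [IR2, Corollary 4.2]. Let $B$ be the Stanley–Reisner ring of a path with three edges, realized on the rays through $(0,1),\dots,(3,1)$. Projection to $(\xi,\eta)$ identifies $K[\Sigma]/R(k)$ with $\bigoplus_{j\equiv-1\ (\mathrm{mod}\ k)}B_j$, on which $R(k)$ acts through the Veronese ring $B^{(k)}$. This module is a direct summand of $B$, so it has depth $2$. The depth lemma gives $\operatorname{depth}R(k)=3$.

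Conditions (O) and (N) hold. The interior ridges span the planes $\xi=\eta$ and $\xi=2\eta$, so the shifts are the constant families $(0,0,m)$. The boundary flags impose the following conditions in (A1).

- The flags on $\xi=0$ and $\xi=3\eta$ are regular, and the shift has height $0$. They impose nothing.
- The flags on $\eta=\zeta$ are regular. They require $m\le1$.
- On $\ell=0$ the holes are the points with $\ell<0$ or $\ell=1$. These flags require $km\in\{1,3,4,5,\dots\}$.

So $R(2)$ has no monomial canonical ideal. For $k\geq3$, the ring $R(k)$ has exactly one:
$$\big(x^a:\ 0<\xi(a)<3\eta(a),\ \text{ and }\ \ell(a)=k-1\text{ or }\ell(a)\ge k+1\big).$$
Its shift $(0,0,1)$ lies outside the fan. All the rings $R(k)$ have the same face poset and the same nodes and cusps in codimension one, so these data do not determine the answer.

**Example 2 (an isomorphism that cannot be made homogeneous).** Place two copies of $\langle2,3\rangle\times\mathbb N$ in complementary coordinate planes of $\mathbb Z^4$. Take $\sigma_F=(3,0)$ in each copy. Condition (A1) holds. The $\sigma$-pairs have $b_1\in\{2,4,5,\dots\}$ and $b_2\geq1$, so (A2) holds too. Thus $\omega_R$ is isomorphic to a $\mathbb Z^4$-graded ideal.

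However, there is no homogeneous embedding of any degree. The two facet lattices meet in $0$, and the zero shift violates (A1).

**Example 3 (condition (P)).** The Stanley–Reisner ring of two solid triangles meeting in a vertex is not $(S_2)$. It satisfies (O) and (P), so $\omega_R\cong I_\partial$.

A triangulated pinched torus is an orientable, strongly connected pseudomanifold. It has two closed components at the pinch vertex, so its ring has no monomial canonical ideal.

**Example 4 (a coarser grading).** Let $R$ be the Stanley–Reisner ring of a connected graph on $d$ vertices, all of degree at least $3$. The good blocks are the single edges, with $s$ in the relative interior of the corresponding cone. We claim that a homogeneous embedding $\omega_R\to R$ exists for some surjection $\pi:\mathbb Z^d\to\mathbb Z^2$ if and only if the graph is bipartite.

For a bipartite graph, give the two colour classes the degrees $(1,0)$ and $(0,1)$, and take $\gamma=(1,1)$ in Theorem C. Conversely, given an embedding of degree $\gamma$, choose a nonzero linear form $\lambda$ with $\lambda(\gamma)=0$. By Theorem C, the values of $\lambda\pi$ at the two ends of any edge are both zero or have opposite signs. Connectedness and surjectivity exclude the value zero, so the signs give a bipartition.
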